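\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\begin{center}
\Large\textbf{A first-passage proof of the tail asymptotics for the
heavy-tailed supercritical Galton--Watson process}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $W_n=Z_n/m^n$ be the normalised size of a supercritical
Galton--Watson process. Denisov, Korshunov and Wachtel determined the
tail of $W_n$, uniformly in $n$, for dominated varying and intermediate
regularly varying offspring distributions. We give a short proof of
their theorem. It rests on one stopping time and the weak law of large
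numbers, and uses no large deviation estimate for sums. The argument
works under the $L\log L$ condition, so it also covers tails of index
$-1$, which previously required a separate method.
\end{abstract}

\section{Introduction}

Consider a Galton--Watson process
$$
Z_0=1,\qquad Z_{k+1}=\sum_{i=1}^{Z_k}\xi_i^{(k)},
$$
where the family sizes $\xi_i^{(k)}$ are independent copies of a
non-negative integer-valued random variable $\xi$ with distribution $F$
and mean $m\in(1,\infty)$. Write $\overline F(x):=\Pr\{\xi>x\}$.
The martingale $W_n:=Z_n/m^n$ has an almost sure limit, which we denote
by $W$ or $W_\infty$. We want to compare $\Pr\{W_n>x\}$, for all
$1\le n\le\infty$ at once, with
$$
p_n(x):=\sum_{0\le k<n}m^k\overline F(m^{k+1}x),\qquad x>0.
$$
This sum is finite because $\E\xi<\infty$. It is the expected number of
individuals who belong to some generation $k<n$ and have more than
$m^{k+1}x$ children.

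For regularly varying $\overline F$ of index less than $-1$, the tail of
$W$ was found by Bingham and Doney \cite{BD} and De Meyer \cite{M}, who
used Laplace transforms. Iksanov and Polotskiy \cite{IP} gave
probabilistic proofs in the wider setting of branching random walks, and
Olvera-Cravioto \cite{OC} treated related linear recursions on trees.
Denisov, Foss and Korshunov \cite[Section 6]{DFK} went beyond regular
variation for fixed $n$. Results uniform in $n$ were obtained by Denisov,
Korshunov and Wachtel \cite{DKW}.

Two classes of distributions with unbounded support enter the
statements. We call $F$ {\it dominated varying} if
$$
D:=\sup_x\frac{\overline F(x/2)}{\overline F(x)}<\infty,
$$
and {\it intermediate regularly varying} if
$$
q(t):=\liminf_{x\to\infty}\frac{\overline F(tx)}{\overline F(x)}\to1
\quad\mbox{as }t\downarrow1.
$$
The second class lies inside the first and contains all regularly
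varying tails. Our purpose is a simple proof of the main theorem
of \cite{DKW}.

\begin{theorem}[{\cite[Theorem 1]{DKW}}]\label{thm:main}
Suppose that $F$ is dominated varying and that there are $\delta>0$ and
$c<\infty$ with
\begin{equation}\label{cond}
\overline F(xy)\le cy^{-1-\delta}\,\overline F(x),\qquad x,y>1.
\end{equation}
Then, for some constants $0<c_1\le c_2<\infty$,
\begin{equation}\label{order}
c_1\overline F(x)\le\Pr\{W_n>x\}\le c_2\overline F(x)
\quad\mbox{for all }x\mbox{ and }1\le n\le\infty.
\end{equation}
If $F$ is also intermediate regularly varying, then
\begin{equation}\label{asy}
\Pr\{W_n>x\}\sim p_n(x)
\quad\mbox{as }x\to\infty,\mbox{ uniformly in }1\le n\le\infty.
\end{equation}
In particular $\Pr\{W>x\}\sim p_\infty(x)$ as $x\to\infty$, and
\begin{equation}\label{joint}
\Pr\{W_n>x\}\sim p_\infty(x)\quad\mbox{as }x,n\to\infty.
\end{equation}
\end{theorem}

Our argument gives a little more: for \eqref{asy}, condition \eqref{cond}
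can be weakened to $\E\xi\log\xi<\infty$.

\begin{theorem}\label{thm:general}
Suppose that $F$ is dominated varying and $\E\xi\log\xi<\infty$. Then,
for each $\varepsilon\in(0,1)$,
\begin{equation}\label{sandwich}
(1+o(1))\,p_n((1+\varepsilon)x)\le\Pr\{W_n>x\}
\le(1+o(1))\,p_n((1-\varepsilon)x)
\end{equation}
as $x\to\infty$, uniformly in $1\le n\le\infty$. If $F$ is intermediate
regularly varying, then \eqref{asy} holds.
\end{theorem}

This includes the boundary case of index $-1$, where \eqref{cond} fails
and where \cite{DKW} resorts to a recursion for truncated exponential
moments.

\begin{corollary}[{\cite[Theorem 4]{DKW}}]\label{cor:one}
If $\overline F$ is regularly varying of index $-1$ and
$\E\xi\log\xi<\infty$, then, uniformly in $1\le n\le\infty$,
$$
\Pr\{W_n>x\}\sim p_n(x)\sim
\frac{1}{x\,m\log m}\int_x^{m^nx}\overline F(v)\,dv
\quad\mbox{as }x\to\infty.
$$
\end{corollary}

The same stopping time also yields \cite[Theorem 2]{DKW}. That result
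assumes $\overline F(x+x^\gamma)\sim\overline F(x)$ for some
$\gamma>1/2$, and we can allow $\gamma=1/2$.

\begin{theorem}\label{thm:var}
Suppose that $F$ is dominated varying and satisfies \eqref{cond}, that
$\E\xi^2<\infty$, and that $\overline F(x+\sqrt x)\sim\overline F(x)$ as
$x\to\infty$. Then \eqref{asy} and \eqref{joint} hold.
\end{theorem}

The Weibull-type tails of \cite[Theorem 3]{DKW} are not dominated
varying and are not considered here.

The upper bound in \cite{DKW} has three parts: a large deviation
inequality for sums of independent variables, an iteration over
generations which reduces the problem to a fixed $n$, and the fixed-$n$
asymptotics imported from \cite{DFK}. We need none of them. We reveal
the family sizes {\it one individual at a time}, and stop when the
normalised population first exceeds $\varepsilon x$. The overshoot is
then due to a single family, so a union bound controls it. After the
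stopping time the population consists of many independent lines of
descent, so the law of large numbers controls the rest. The outcome is
$$
\Pr\{W_n>x\}\le p_n((1-2\varepsilon)x)+o(1)\,\Pr\{W_n>\varepsilon x/2\},
$$
and dominated variation absorbs the last term.

The ingredients are classical. Breadth-first exploration is a standard
device for random trees. Splitting a path at a first passage into its
past, one jump and its future is the idea behind the inequality of
Hoffmann-J{\o}rgensen \cite{HJ}. Absorbing the last term is the
good-$\lambda$ method of Burkholder and Gundy \cite{BG,B}, which is
applied in \cite{IP} to the square function of the branching martingale.
Inequality \eqref{maximal} below is a variant of the comparison between
the supremum and the limit of this martingale in Biggins \cite{Big}.
Lemma \ref{l:lower} is the lower bound of \cite[Section 3]{DKW}, and it
comes from the same event, one very large family. Our contribution is
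the observation that, on the scale of individuals, these tools give the
sharp upper bound directly and for all $n$ together.

Section \ref{sec:prelim} introduces the stopping time. Lower and upper
bounds follow in Sections \ref{sec:lower} and \ref{sec:upper}, and
Section \ref{sec:proofs} deduces Theorems \ref{thm:main} and
\ref{thm:general} and Corollary \ref{cor:one}. Section \ref{sec:var}
serves only for Theorem \ref{thm:var}.

\section{Preliminary results: sums and a first passage}
\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:upper} we assume that
$\E\xi\log\xi<\infty$. Throughout, $1\le n\le\infty$, and the symbols
$o$ and $O$ refer to $x\to\infty$ and are uniform in $n$.

The one external result that we use is the Kesten--Stigum theorem
\cite{KS}: if $\E\xi\log\xi<\infty$, then $W_k\to W$ in $L^1$. Hence the
variables $W_k$, $0\le k\le\infty$, have mean $1$ and are uniformly
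integrable. Therefore the functions
$$
u(s):=\sup_{0\le k\le\infty}\E\{W_k;W_k>s\},\qquad
\rho(s):=s^{-1/4}+2u(\sqrt s)
$$
decrease to $0$ as $s\to\infty$. We need the weak law of large numbers
in the following form.

\begin{lemma}\label{l:lln}
Let $X_1,\dots,X_l$ be independent, each distributed as one of the
$W_k$, $0\le k\le\infty$. If the weights $w_1,\dots,w_l\in(0,1]$ have sum
$s$, then
$$
\E\Bigl|\sum_jw_jX_j-s\Bigr|\le s\rho(s).
$$
\end{lemma}

\begin{proof}
Put $X_j':=X_j\mathbf 1\{X_j\le\sqrt s\}$ and $X_j'':=X_j-X_j'$. Then
$$
\Var\sum_jw_jX_j'\le\sum_jw_j^2\sqrt s\le s^{3/2},\qquad
\E\Bigl|\sum_jw_j(X_j''-\E X_j'')\Bigr|\le2s\,u(\sqrt s).
$$
The two centred sums thus have $L^1$-norms at most $s^{3/4}$ and
$2s\,u(\sqrt s)$.
\end{proof}

Give every individual of generation $k$ the weight $m^{-k}$. Start with
the ancestor and perform the {\it steps} $(k,i)$, $0\le k<n$,
$1\le i\le Z_k$, in lexicographic order. Step $(k,i)$ reveals
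$\xi_i^{(k)}$ and replaces the $i$th individual of generation $k$ by its
children, whose combined weight is
$$
J_{k,i}:=\xi_i^{(k)}/m^{k+1}.
$$
After this step the total weight of the individuals present is
$$
M_{k,i}:=(Z_k-i)/m^k+J_{k,1}+\dots+J_{k,i}.
$$
We use the same formula for $i=0$. Then $M_{k,0}=W_k$,
$M_{k,Z_k}=W_{k+1}$ and
\begin{equation}\label{step}
J_{k,i}\le M_{k,i}\le M_{k,i-1}+J_{k,i}.
\end{equation}

For $a\ge1$, let $A_a$ be the event that some step takes the total weight
above $a$. On $A_a$, let $\tau$ be the first such step, and let
$\F_\tau$ be the information revealed up to and including it. The total
weight starts at $1$, and it ends at $W_n$ or, if there are infinitely
many steps, passes through all the $W_k$. Together with \eqref{step} this
gives
\begin{equation}\label{over}
\{W_n>a\}\subseteq A_a,\qquad
J_\tau\le M_\tau\le a+J_\tau\ \mbox{ on }A_a.
\end{equation}

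\begin{lemma}\label{l:stop}
Let $a$ be so large that $\rho(a)\le1/4$. Then, for all $\varepsilon>0$
and $k\ge0$,
\begin{align}
\Pr\{|W_n-M_\tau|\ge\varepsilon M_\tau\mid\F_\tau\}
&\le\rho(a)/\varepsilon\quad\mbox{on }A_a,\label{future}\\
\Pr\{A_a\}&\le2\,\Pr\{W_n>a/2\},\label{maximal}\\
\E\{W_k;A_a\}&\le\rho(a).\label{ui}
\end{align}
\end{lemma}

\begin{proof}
Condition on $\tau=(k,i)$ and on the family sizes revealed so far. The
individuals present are finite in number and belong to generations $k$
and $k+1$. No family size of theirs or of their descendants has been
revealed, so they start independent copies of the process. Sorting
generation $n$ according to these individuals, and passing to the limit
if $n=\infty$, we obtain
\begin{equation}\label{decomp}
W_n=\sum_jw_jX_j,\qquad\sum_jw_j=M_\tau>a.
\end{equation}
Here the $w_j\le1$ are their weights, and the $X_j$ are conditionally
independent copies of $W_{n-k}$ or $W_{n-k-1}$. Lemma \ref{l:lln} and
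Markov's inequality give \eqref{future}.

By \eqref{future} with $\varepsilon=1/2$, on $A_a$ we have
$W_n>M_\tau/2>a/2$ with conditional probability at least $1/2$. This is
\eqref{maximal}. In particular $\Pr\{A_a\}\le4/a$, so that
$\E\{W_k;A_a\}\le4/\sqrt a+u(\sqrt a)$. The right side is at most
$\rho(a)$, because $a^{-1/4}\le\rho(a)\le1/4$.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

\begin{lemma}\label{l:lower}
For each $\varepsilon>0$,
$$
\Pr\{W_n>x\}\ge(1+o(1))\,p_n((1+\varepsilon)x).
$$
\end{lemma}

\begin{proof}
Take $a=x$ large and let $y\ge x$. Let $B_{k,i}$ be the event that
$i\le Z_k$ and no step before $(k,i)$ has taken the total weight above
$x$. This event is independent of $J_{k,i}$. If it occurs and
$J_{k,i}>y$, then $\tau=(k,i)$ by \eqref{step}. Hence
$$
\Pr\{A_x,\ J_\tau>y\}
=\sum_{k<n}\overline F(m^{k+1}y)\sum_{i\ge1}\Pr\{B_{k,i}\}.
$$
Outside $A_x$, the event $B_{k,i}$ occurs for every $i\le Z_k$. So the
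inner sum is at least $m^k-\E\{Z_k;A_x\}$, and \eqref{ui} yields
\begin{equation}\label{jump}
\Pr\{A_x,\ J_\tau>y\}\ge(1-\rho(x))\,p_n(y).
\end{equation}
Now choose $y=(1+\varepsilon)x$. On the event in \eqref{jump} we have
$M_\tau>(1+\varepsilon)x$, so $W_n\le x$ would force
$|W_n-M_\tau|\ge\frac{\varepsilon}{1+\varepsilon}M_\tau$. By
\eqref{future}, this has conditional probability $o(1)$.
\end{proof}

\section{Upper bounds: a comparison of two levels}
\label{sec:upper}

The expected number of steps with $J_{k,i}>y$ equals $p_n(y)$.
Therefore, for all $a\ge1$ and $y>0$,
\begin{equation}\label{union}
\Pr\{A_a,\ J_\tau>y\}\le p_n(y).
\end{equation}

\begin{lemma}\label{l:upper}
For each $\varepsilon\in(0,1/2)$,
$$
\Pr\{W_n>x\}\le p_n((1-2\varepsilon)x)+o(1)\,\Pr\{W_n>\varepsilon x/2\}.
$$
\end{lemma}

\begin{proof}
Take $a=\varepsilon x$ with $x$ large, and suppose that $W_n>x$. By
\eqref{over}, the event $A_a$ occurs, and either
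$J_\tau>(1-2\varepsilon)x$ or $M_\tau\le(1-\varepsilon)x$. In the second
case $W_n-M_\tau>\varepsilon x\ge\varepsilon M_\tau$. Hence, by
\eqref{union} and \eqref{future},
$$
\Pr\{W_n>x\}\le p_n((1-2\varepsilon)x)
+\frac{\rho(\varepsilon x)}{\varepsilon}\,\Pr\{A_a\}.
$$
It remains to apply \eqref{maximal}.
\end{proof}

Dominated variation passes from $\overline F$ to $p_n$ term by term:
\begin{equation}\label{doubling}
p_n(x/2)\le D\,p_n(x)\quad\mbox{for all }x>0\mbox{ and all }n.
\end{equation}

\begin{lemma}\label{l:order}
If $F$ is dominated varying, then there is $C<\infty$ such that
$\Pr\{W_n>x\}\le C\,p_n(x)$ for all $x>0$ and all $n$.
\end{lemma}

\begin{proof}
Put $r_n(x):=\Pr\{W_n>x\}/p_n(x)$. Lemma \ref{l:upper} with
$\varepsilon=1/4$ and \eqref{doubling} give
$r_n(x)\le D+o(1)D^3r_n(x/8)$. So there is $x_0$, not depending on $n$,
such that
$$
r_n(x)\le D+\tfrac12r_n(x/8)\quad\mbox{for }x>x_0.
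$$
For $x\le x_0$ we have $r_n(x)\le1/\overline F(mx_0)$. Let
$C:=\max\{2D,1/\overline F(mx_0)\}$. Induction on $j$ shows that
$r_n\le C$ on $(0,8^jx_0]$ for every $j\ge0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:general}
and Corollary \ref{cor:one}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem {\rm\ref{thm:general}}]
The lower bound in \eqref{sandwich} is Lemma \ref{l:lower}. By Lemma
\ref{l:order} and \eqref{doubling}, the last term in Lemma \ref{l:upper}
is $o(p_n(x))$. Since $p_n$ is non-increasing, this gives the upper bound.

Every argument $m^{k+1}x$ in $p_n(x)$ exceeds $x$. Comparing term by
term, we get, for fixed $t>1$,
$$
p_n(tx)\ge(q(t)+o(1))\,p_n(x),\qquad
p_n(x/t)\le(1/q(t)+o(1))\,p_n(x).
$$
If $q(t)\to1$ as $t\downarrow1$, then \eqref{asy} follows from
\eqref{sandwich} on letting $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
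Condition \eqref{cond} gives $\overline F(x)=O(x^{-1-\delta})$. So
$\E\xi\log\xi<\infty$, and Theorem \ref{thm:general} applies. It contains
\eqref{asy}. By \eqref{cond} and dominated variation, there are positive
constants $c'$ and $c''$ such that, for all $x>1$ and $N\ge0$,
\begin{equation}\label{rest}
\sum_{k\ge N}m^k\overline F(m^{k+1}x)\le c'm^{-N\delta}\,\overline F(x),
\qquad
p_n(x)\ge\overline F(mx)\ge c''\,\overline F(x).
\end{equation}
Thus $p_n(x)/p_\infty(x)\to1$ as $n\to\infty$, uniformly in $x>1$, and
\eqref{joint} follows from \eqref{asy}.

Also, $c''\le p_n(x)/\overline F(x)\le c'$ for $x>1$. With
\eqref{sandwich} for $\varepsilon=1/2$ and \eqref{doubling}, this proves
\eqref{order} for $x\ge x_1$, where $x_1$ does not depend on $n$. For
$x<x_1$, monotonicity places both $\overline F(x)$ and $\Pr\{W_n>x\}$
between $1$ and a positive constant not depending on $n$. So
\eqref{order} holds for all $x$ after adjusting $c_1$ and $c_2$.
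\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:one}}]
The first equivalence is \eqref{asy}. By regular variation and dominated
convergence,
$$
\int_{y/m}^y\overline F(v)\,dv=y\int_{1/m}^1\overline F(ty)\,dt
\sim y\overline F(y)\log m\quad\mbox{as }y\to\infty.
$$
Summing over $y=m^{k+1}x$, $0\le k<n$, gives the second.
\end{proof}

\section{The case of finite variance; proof of Theorem \ref{thm:var}}
\label{sec:var}

Now $\sigma^2:=\sup_k\Var W_k=\Var\xi/(m^2-m)$ is finite, and
\eqref{decomp} gives
\begin{equation}\label{second}
\E\{(W_n-M_\tau)^2\mid\F_\tau\}\le\sigma^2M_\tau\quad\mbox{on }A_a.
\end{equation}
By iteration and monotonicity, the hypothesis on $F$ implies that
$\overline F(y+t\sqrt y)\sim\overline F(y)$ for every real $t$. Apply
this to the first $N$ terms of $p_n$, bound the remaining terms by
\eqref{rest} and dominated variation, and let $N\to\infty$. We find that,
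uniformly in $n$,
\begin{equation}\label{insens}
p_n(x+t\sqrt x)\sim p_n(x)\quad\mbox{for every real }t.
\end{equation}
Fix $b>\sigma$ and put $h:=b\sqrt x$.

For the lower bound take $a=x$. If $J_\tau>x+h$, then $M_\tau>x+h$, and
\eqref{second} yields
$$
\Pr\{W_n\le x\mid\F_\tau\}\le\frac{\sigma^2M_\tau}{(M_\tau-x)^2}
\le\frac{\sigma^2(x+h)}{h^2}=\frac{\sigma^2}{b^2}+o(1).
$$
By \eqref{jump} and \eqref{insens},
$$
\Pr\{W_n>x\}\ge(1-\sigma^2/b^2+o(1))\,p_n(x).
$$

For the upper bound take $a=x/4$ with $x$ large. By \eqref{maximal},
Lemma \ref{l:order} and \eqref{doubling}, we have
$\Pr\{A_a\}\le2CD^3p_n(x)$. If $M_\tau\le x-h$, then \eqref{second} gives
$\Pr\{W_n>x\mid\F_\tau\}\le\sigma^2/b^2$.

Suppose instead that $M_\tau>x-h$, and write $\tau=(k,i)$. By
\eqref{over}, $J_{k,i}>x/2$. By \eqref{step}, either $J_{k,i}>x-2h$ or
$M_{k,i-1}>h$. The first alternative has probability at most $p_n(x-2h)$,
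by \eqref{union}. For each fixed $(k,i)$, the event
$\{i\le Z_k,\ M_{k,i-1}>h\}$ is independent of $J_{k,i}$ and contained in
$A_h$. So, by \eqref{ui}, the second alternative has probability at most
$$
\sum_{k<n}\E\{Z_k;A_h\}\,\overline F(m^{k+1}x/2)
\le\rho(h)\,p_n(x/2)=o(p_n(x)).
$$
Adding the three contributions and using \eqref{insens}, we arrive at
$$
\Pr\{W_n>x\}\le(1+2CD^3\sigma^2/b^2+o(1))\,p_n(x).
$$
Letting $b\to\infty$ in the two bounds proves \eqref{asy}, and
\eqref{joint} again follows from \eqref{rest}.\qed

\end{document}
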